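\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\coef}[1]{\langle#1\rangle}
\newcommand{\fl}[1]{\lfloor#1\rfloor}

\begin{document}

\title[Free subgroup numbers: a dichotomy]{Free subgroup numbers modulo prime powers: a dichotomy in the non-periodic case}
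\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [arXiv:1602.08723], Krattenthaler and M\"uller study the free subgroup numbers $f_\la$ of a finitely generated virtually free group in the case where they are not ultimately periodic modulo $p^\al$. They prove that $f_\la$ is congruent to a binomial coefficient times a rational function if the free rank $\mu$ is $0$ or $1$ modulo~$p$. We determine exactly when such a congruence exists, and show that one additional term, a multiple of a fixed partial binomial sum, always suffices. If $\mu\not\equiv0,1$, then $f_\la$ is congruent to a periodic function of $\la$ times a periodic function of $\log\la$, outside a set whose order of magnitude we determine. If $\mu\equiv0,1$ and $\mu\ge3$, then the $p$-adic valuation of $f_\la$ is asymptotically normal, with mean $\frac12\log_p\la$ and explicit variance.
\end{abstract}

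\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated virtually free group, let $m$ be the least common multiple of the orders of its finite subgroups, and let $f_\la$ count its free subgroups of index $\la m$. Fix a prime $p$. By a theorem of Krattenthaler and M\"uller \cite{KMPeriod}, the sequence $(f_\la)$ fails to be ultimately periodic modulo $p^\al$ precisely when
\begin{equation}\label{eq:hyp}
\mu_p(\Gamma)=0\quad\text{and}\quad\mu:=\mu(\Gamma)\ge2
\end{equation}
(the two invariants are recalled in Section~\ref{sec:pre}). {\it We assume \eqref{eq:hyp} throughout.} Then $p\mid m$, and $N=\mu/(p-1)$ is an integer. We always write
\[
\la=(p-1)n+r\quad\text{with }1\le r\le p-1,\qquad M=N\la=\mu n+Nr.
\]

The residue of $f_\la$ modulo $p$ was found by M\"uller and Schlage-Puchta \cite{MSP}. Powers of $2$ and $3$ were treated, for lifts of certain Hecke groups, in \cite{KKM,KM3}. The strongest general results known to us are those of Krattenthaler and M\"uller \cite{KM}. They express $F(z)=\sum_{\la\ge1}f_\la z^\la$ modulo $p^\al$ as a polynomial in an algebraic series $\Phi(z)$, and deduce in \cite[Cor.~7]{KM} that, if $\mu\equiv0,1\pmod p$, then for each $r$ there is a rational function $R$ with
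\begin{equation}\label{eq:one}
f_\la\equiv\pm R(n)\binom Mn\pmod{p^\al}
\end{equation}
for all large $\la$. For the other values of $\mu$ they obtain a sum of about $n$ terms, whose summand depends on $\Gamma$ and $\al$; see \cite[Cor.~11]{KM}. These results do not say whether the hypothesis on $\mu$ is necessary, nor how the residues of $f_\la$ are distributed.

In this paper we answer the first question completely, and obtain limit laws for the second. To begin with, we show in Theorem~\ref{thm:two} that, for every $\mu$,
\[
\pm f_\la\equiv R(n)\binom Mn+Q(n)\sum_{k=0}^n\binom Mk(\mu-1)^{n-k}\pmod{p^\al},
\]
where $Q$ is a polynomial. The sum does not depend on $\al$, and the degrees of $R$ and $Q$ are at most $4\al$, whatever $\Gamma$ and $p$ may be. By Corollary~\ref{cor:range}, a congruence \eqref{eq:one} exists for all $r$ {\it if, and only if,} $\mu\equiv0,1\pmod p$ or $p^\al\mid m$.

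The reason is that the two cases behave in opposite ways. If $\mu\not\equiv0,1\pmod p$, then Theorem~\ref{thm:stair} gives
\[
f_\la\equiv\Pi(\la)\,W_\al(\la)\pmod{p^\al},
\]
where $\Pi$ is periodic modulo $p^\al$, while $W_\al$ is a kind of devil's staircase: it is a locally constant function on an open set of positive reals of full measure, and $W_\al(px)=W_\al(x)$. The number of exceptional $\la\le x$ has exact order
\begin{equation}\label{eq:delta}
x^\delta(\log x)^{\al-1},\qquad\delta=\log_p\frac{p+1}2.
\end{equation}
Moreover, $f_\la$ has the same $p$-adic valuation as $m$ on a set of positive upper density. If, on the other hand, $\mu\equiv0,1\pmod p$ and $\mu\ge3$, then by Theorem~\ref{thm:clt} the valuation of $f_\la$ obeys a central limit theorem with mean $\frac12\log_p\la$. This statement involves moduli which grow with $\la$. The condition $\mu\ge3$ cannot be dropped; see Remark~\ref{rem:mu2}.

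All of this rests on Theorem~\ref{thm:GF} in Section~\ref{sec:GF}, which sharpens \cite[Theorem~6]{KM} to one $p$-adic identity with control over the poles of each term. The idea of expanding in terms of $\Phi$ is taken from \cite{KM}; the identity itself is a $p$-adic version of the classical WKB expansion for a Riccati equation. It also yields the best possible general bound for the denominators in \cite[Theorem~6]{KM}; see Proposition~\ref{prop:pole}. The necessary facts on binomial coefficients, and one lemma from differential Galois theory, are established in Section~\ref{sec:aux}. The main results, with examples, are in Section~\ref{sec:main}.

\section{Some preliminaries on free subgroup numbers}\label{sec:pre}

We recall some facts from \cite{Mu}; see also \cite[Sec.~2]{KM}. Write $\Gamma$ as the fundamental group of a finite graph of finite groups. For $\kappa\mid m$, let $\zeta_\kappa$ be the number of geometric edges, minus the number of vertices, whose group has order dividing $\kappa$. Then $\zeta_\kappa\ge0$ for $\kappa<m$, and $\zeta_m\ge-1$. By definition,
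\[
\mu(\Gamma)=1+\sum_{\kappa\mid m}\varphi(m/\kappa)\zeta_\kappa,\qquad
\mu_p(\Gamma)=1+\sum_{p\mid\kappa\mid m}\varphi(m/\kappa)\zeta_\kappa.
\]
Thus $\mu_p(\Gamma)=0$ means that $p\mid m$, that $\zeta_m=-1$, and that $\zeta_\kappa=0$ for all other multiples $\kappa$ of $p$. Put
\[
P(x)=\prod_{k=1}^{m-1}(x+k)^{\zeta_{\gcd(k,m)}}=\prod_{j=1}^\mu(x+k_j),\qquad\vt=z\frac d{dz}.
\]
By \cite[Cor.~1 and Prop.~5]{Mu}, we have $F=m\vt G/G$, where $G\in1+z\Q[[z]]$ solves $m\vt G=zP(m\vt)G$. Equivalently,
\begin{equation}\label{eq:Ric}
F=z\,P(m\vt+F)\,1,
\end{equation}
the operator being applied to the constant $1$. This equation determines the coefficients of $F$ recursively.

The multiset $\{k_j\}$ is invariant under $k\mapsto m-k$. If $p\nmid\kappa$, then the units modulo $m/\kappa$ are equidistributed among the non-zero classes modulo $p$. Hence
\begin{equation}\label{eq:P}
\sum_jk_j=\frac{m\mu}2\qquad\text{and}\qquad P(x)\equiv P_0(x):=(x^{p-1}-1)^N\pmod p.
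\end{equation}
Let $t=\Phi(z)$ be the power series with $t=zP_0(t)$, so that $\Z_p[[z]]=\Z_p[[t]]$. We set
\[
u=t^{p-1},\qquad D=1+(\mu-1)u,\qquad\tau=\vt t.
\]
We factor $P_0(t)=\ell_1\cdots\ell_\mu$ over $\Z_p$, where $\ell_j=t-\om_j$, $\om_j^{p-1}=1$ and $\om_j\equiv-k_j\pmod p$. Logarithmic differentiation of $z=t/P_0(t)$ gives
\begin{equation}\label{eq:tau}
\frac1\tau=\frac1t-\sum_{j=1}^\mu\frac1{\ell_j}=\frac D{t(1-u)}.
\end{equation}
Since $dz/z=dt/\tau$, a change of variable in a formal residue shows that
\begin{equation}\label{eq:Lag}
\coef{z^\la}A=\coef{t^{\la-1}}(u-1)^MA/\tau,\qquad A\in\Z_p[[z]].
\end{equation}

We write $v$ for the $p$-adic valuation. ``Almost all'' integers means all outside a set of density zero. A function $X(n)$ is {\it tight\/} if the upper density of $\{n:|X(n)|>C\}$ tends to $0$ as $C\to\infty$. For instance, $v(R(n))$ is tight for every non-zero $R\in\Q_p(x)$. Implied constants may depend on $\Gamma$, $p$ and $\al$.

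\section{Auxiliary results}\label{sec:aux}

The first three lemmas of this section concern binomial coefficients and their partial sums. The fourth will be used to exclude cancellation in the proof of Theorem~\ref{thm:clt}.

Let $a$ and $b$ be the largest divisors prime to $p$ of $\mu-1$ and $\mu$, respectively, and put
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{p+1}{12(p-1)}\Big(3+\frac2a-\frac2b-\frac2{ab}\Big)>0.
\end{equation}

\begin{lemma}\label{lem:clt}
If $n$ is chosen uniformly among the integers in $[0,x]$, then
\[
\frac{v\big(\binom{\mu n}n\big)-\frac12\log_px}{\sigma\sqrt{\log_px}}
\]
converges in distribution to the standard normal law as $x\to\infty$. In particular, given integers $i,j,\beta$ and $R\in\Q_p(x)$, we have $R(n)\binom{\mu n+i}{n+j}\in p^\beta\Z_p$ for almost all $n$.
\end{lemma}

\begin{proof}
We use the following theorem, which goes back to Kac \cite{Kac}; see \cite{HK} for a general version. If $g$ has period $1$, bounded variation and mean $0$, and $y$ is uniform in $[0,1)$, then $K^{-1/2}\sum_{k=0}^{K-1}g(p^ky)$ is asymptotically normal, with mean $0$ and variance $\int_0^1g^2+2\sum_{k\ge1}\int_0^1g(y)g(p^ky)\,dy$.

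By Legendre's formula, $v\big(\binom{\mu n}n\big)=\sum_{h\ge1}\big(\frac12+g(n/p^h)\big)$, where $g$ is the step function
\[
g(y)=\psi(y)+\psi((\mu-1)y)-\psi(\mu y),\qquad\psi(y)=\{y\}-\tfrac12.
\]
Let $K=\fl{\log_px-\log\log x}$. The terms with $h>K$ contribute $O(\log\log x)$. The others depend only on $n\bmod p^K$, whose distribution is within $o(1)$ of that of $\fl{p^Ky}$ in total variation. Furthermore, $g(\fl{p^Ky}/p^h)\ne g(p^{K-h}y)$ with probability $O(p^{-h})$. So the quoted theorem applies. The variance is found from $\int_0^1\psi(Ay)\psi(By)\,dy=\gcd(A,B)^2/(12AB)$ and $\sum_{k\in\Z}p^{-|k|}=(p+1)/(p-1)$. The last assertion follows because $\binom{\mu n+i}{n+j}/\binom{\mu n}n$ is rational in $n$.
\end{proof}

In the next two lemmas we assume that $\mu\not\equiv0,1\pmod p$; in particular, $p$ is odd. For fixed $r$, let $\chi_h(n)$ be $1$ if $(M\bmod p^h)<(n\bmod p^h)$, and $0$ otherwise. These are the carries in the addition of $n$ and $M-n$ in base $p$, and $v\big(\binom Mn\big)=\sum_h\chi_h(n)$ by Kummer's theorem. They turn out to form the same Markov chain as the carries for two independent random summands (cf.\ \cite{Holte}).

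\begin{lemma}\label{lem:carry}
Each class $n$ modulo $p^h$ has exactly $(p+1)/2$ lifts modulo $p^{h+1}$ with $\chi_{h+1}=\chi_h$.
\end{lemma}

\begin{proof}
Let $d_1,d_2,d_3$ be the digits of $n$, $M-n$, $M$ at $p^h$. As $\mu-1$ and $\mu$ are prime to $p$, each $d_i$ takes every value once as the lift varies. Summing $d_1+d_2+\chi_h=d_3+p\chi_{h+1}$ over the lifts, we get $\sum\chi_{h+1}=(p-1)/2+\chi_h$.
\end{proof}

Put $q=1/\mu\in\Z_p$, and, for arbitrary integers $A\ge B\ge0$,
\[
U(A,B)=\sum_{k=0}^B\binom Akq^k(1-q)^{A-k}\in\Z_p.
\]
Let $\cH=\{(\xi,\eta)\in\mathbb R^2:0<\{\xi\}<\{\eta\}\}$. Let $\cO_\al$ be the set of points with $0<\eta<\xi$ which lie in $p^h\cH$ for at least $\al$ integers $h$. This set is open, $p\,\cO_\al=\cO_\al$, and by Kummer's theorem
\begin{equation}\label{eq:hole}
p^\al\mid\tbinom AB\quad\text{for all }(A,B)\in\cO_\al\cap\Z^2.
\end{equation}
We call a point $X$ {\it $\al$-deep} if its {\it square} $X+[-p^\al,p^\al]^2$ is contained in $\cO_\al$. We call a real number $x>0$ $\al$-deep if the point $X_x=(Nx,x/(p-1))$ is. Note that $(M,n)$ is within distance $1$ of $X_\la$.

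\begin{lemma}\label{lem:W}
There is a locally constant function $W_\al$ with values in $\Z/p^\al\Z$, defined on an open subset of $(0,\infty)$ of full measure and depending only on $p$, $\mu$ and $\al$, with the following properties.
\begin{enumerate}
\item[(i)] $W_\al(px)=W_\al(x)$, and $W_{\al+1}$ reduces to $W_\al$ modulo $p^\al$.
\item[(ii)] If $\la$ is $\al$-deep, then $U(M,n)\equiv W_\al(\la)\pmod{p^\al}$.
\item[(iii)] All but $O(x^\delta(\log x)^{\al-1})$ positive integers $\la\le x$ are $\al$-deep.
\item[(iv)] For $1\le j\le\mu-1$, we have $W_1(x)=(1-q)^j$ if $j<Nx<j\mu/(\mu-1)$. If $\mu=2$, then $W_\al=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $U(A,B)-U(A,B-1)$ and $U(A+1,B)-U(A,B)$ are multiples of $\binom AB$. By \eqref{eq:hole}, $U$ is therefore constant modulo $p^\al$ on the lattice points in the square of an $\al$-deep point $X$. Call this constant $\cW(X)$. One of these lattice points has $p^{\al-1}\mid A$. For it,
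\[
(1-q+qy)^{pA}\equiv(1-q+qy^p)^A\pmod{p^\al}
\]
in $\Z_p[y]$, whence $U(pA,pB)\equiv U(A,B)$. The $p$-fold dilate of the square of $X$ lies in $\cO_\al$, and it contains both $(pA,pB)$ and the square of $pX$. Thus $pX$ is $\al$-deep and $\cW(pX)=\cW(X)$. For any $X\in\cO_\al$, the point $p^KX$ is $\al$-deep for large $K$, and we put $\cW(X)=\cW(p^KX)$. This function is locally constant, because depth is an open condition and nearby squares share a lattice point.

Let $W_\al(x)=\cW(X_x)$. Then (i) and (ii) are clear. For Lebesgue-almost every $y=x/(p-1)$, the sequence $p^ky$ is dense modulo $1$, and so visits the non-empty open set $\{y:0<\{\mu y\}<\{y\}\}$ infinitely often. Hence the domain of $W_\al$ has full measure.

For (iii), fix $r$. Call $n$ {\it $h$-clear} if each of $n$, $M$, $M-n$ has distance more than $3p^\al$ from $p^h\Z$. The integers which are not $h$-clear fill $O(1)$ classes modulo $p^h$, uniformly in $h$. If $n$ is $h$-clear, then the square of $X_\la$ meets none of the lines on which $\xi$, $\eta$ or $\xi-\eta$ belongs to $p^h\Z$. Consequently it lies in the sector $0<\eta<\xi$, and
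\begin{equation}\label{eq:clear}
\text{if $n$ is $h$-clear and $\chi_h(n)=1$, then the square of $X_\la$ lies in $p^h\cH$.}
\end{equation}
Suppose that $n<p^K$ and that $\la$ is not $\al$-deep. Let $h\in[0,K]$ be maximal such that $n$ is not $h$-clear. Then fewer than $\al$ of $\chi_{h+1},\dots,\chi_K$ are equal to $1$. By Lemma~\ref{lem:carry}, this leaves $O\big(K^{\al-1}(\frac{p+1}2)^{K-h}\big)$ possibilities for $n$. Summation over $h$ gives (iii).

For (iv), the lattice points near $p^KX_x$, with $K$ large, have the form $(jp^K+A',B)$ with $0\le A'<B<p^K$. Since
\[
(1-q+qy)^{jp^K+A'}\equiv(1-q+qy^{p^K})^j(1-q+qy)^{A'}\pmod p,
\]
the coefficients of $y^0,\dots,y^B$ add up to $(1-q)^j$. If $\mu=2$, then the square of an $\al$-deep point $X_x$ contains a point $(2B+1,B)$, and there $U=\frac12$ by symmetry.
\end{proof}

We now drop the restriction on $\mu$ modulo $p$. For Picard--Vessiot theory, see \cite[Ch.~1]{vdPS}.

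\begin{lemma}\label{lem:Gal}
Let $\mu\ge3$, and let $(\Omega,\vt)$ be a differential field extension of $(\Q(z),\vt)$. Let $\om$ run through a finite set of roots of unity in $\Omega$, and let $X_\om,\tilde X_\om\in\Omega$ be solutions of
\begin{equation}\label{eq:Ricom}
X=\om z\,P(m\vt+X)\,1.
\end{equation}
If $\sum_\om a_\om(X_\om-\tilde X_\om)=0$ with non-zero constants $a_\om$, then $X_\om=\tilde X_\om$ for every $\om$.
\end{lemma}

\begin{proof}
We pass to the algebraic closure of $\Omega$ and then to a Picard--Vessiot extension. We may thus assume that the field $C$ of constants is algebraically closed, and that $\Omega$ contains a full solution space $V_\om$ of $L_\om=m\vt-\om zP(m\vt)$, with non-zero elements $y_\om,\tilde y_\om\in V_\om$ such that $X_\om=m\vt y_\om/y_\om$ and $\tilde X_\om=m\vt\tilde y_\om/\tilde y_\om$. The spaces $V_\om$ generate a Picard--Vessiot extension $\mathcal K$ of $C(z)$. We have to show that $\tilde y_\om/y_\om\in C$.

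We first embed $\mathcal K$ in a field of formal solutions. Let $s=z^{1/(\mu-1)}$, and let $\Lambda$ be the additive group generated by all $\gamma$ such that $\om\gamma^{\mu-1}=1$ for one of our $\om$. We regard $\Lambda$ as a subgroup of $\mathbb C$. The group ring $\mathcal R=C((s))[\Lambda]$, with basis $\mathbf e_\gamma$, is a ring of Laurent polynomials, hence factorial. We make it a differential ring by $m\vt\mathbf e_\gamma=\gamma s^{-1}\mathbf e_\gamma$. The {\it polygon} of a non-zero element is the convex hull in $\mathbb C$ of its support. Polygons add under multiplication, and the units are the elements whose polygon is a point.

If $\pi\ne0$ divides $\vt\pi$ in $\mathcal R$, then $\pi$ is a unit. Indeed, the support of $\vt\pi$ is contained in that of $\pi$, so that the quotient lies in $C((s))$. All terms of $\pi$ then have the same logarithmic derivative, and the coefficient of $s^{-1}$ in it determines $\gamma$. By writing a constant in lowest terms, one deduces that the fraction field of $\mathcal R$ has constants $C$.

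With $X=A/s$, equation \eqref{eq:Ricom} takes the form $A=\om A^\mu+s(\cdots)$. For each $\gamma$ with $\om\gamma^{\mu-1}=1$, it can be solved recursively by a series $A=\gamma+A_1s+\cdots$, and $(1-\mu)A_1=\sum_jk_j-m\mu/2=0$ by \eqref{eq:P}. Hence $L_\om$ has a non-zero solution in $C[[s]]\mathbf e_\gamma$. Together with $G(\om z)\mathbf e_0$, these form a basis of solutions. By the uniqueness of Picard--Vessiot extensions, we may assume that $V_\om\subset\mathcal R$ is the span of this basis.

The operator $L_\om$ is hypergeometric of type $(1,\mu)$. It is irreducible because no $k_j/m$ is an integer, and it is not Kummer induced because $\gcd(1,\mu)=1$. For such an operator, the identity component of the differential Galois group acts irreducibly on the solutions \cite[Cor.~3.2.1 and Theorem~3.6]{Katz}. So the identity component $\mathcal G^\circ$ of the Galois group of $\mathcal K/C(z)$ is irreducible on each $V_\om$. For $0\ne y\in V_\om$, the non-vanishing of a given coordinate of $gy$ is therefore a non-empty Zariski-open condition on $g\in\mathcal G^\circ$. After applying a suitable $g$ to our relation, we may assume that all coordinates of all $y_\om$ and $\tilde y_\om$ are non-zero.

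Now $y_\om$ and $\tilde y_\om$ have the same polygon, the regular one with vertices $\{\gamma:\om\gamma^{\mu-1}=1\}$. The outer unit normals $\nu$ of its edges are given by $\om\nu^{\mu-1}=-1$. (A segment counts as a polygon with two edges.) For different $\om$, these polygons have no edge normal in common, and hence no common Minkowski summand other than a point. So the products $y_\om\tilde y_\om$ are pairwise coprime. If $\pi$ is a prime factor of one of them, then our relation shows that
\[
(\operatorname{ord}_\pi y_\om-\operatorname{ord}_\pi\tilde y_\om)\,\vt\pi/\pi
\]
has no pole at $\pi$. Since $\pi\nmid\vt\pi$, the two orders agree. Thus $\tilde y_\om/y_\om$ is a unit. It lies in $C((s))$ because the polygons coincide, and in $C$ by comparison of the coefficients of $\mathbf e_0$.
\end{proof}

\section{A $p$-adic expansion of the generating function}\label{sec:GF}

For integers $i,j\ge0$, let
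\[
\cA_{i,j}=\Big\{\frac{A(t)}{(1-u)^iD^j}:A\in\Z_p[t],\ \deg A\le(p-1)(i+j)\Big\}\subset\Z_p[[t]].
\]
These modules increase with $i$ and $j$. From \eqref{eq:tau} one reads off that
\begin{equation}\label{eq:A}
\cA_{i,j}\cA_{i',j'}\subset\cA_{i+i',j+j'},\quad\vt\cA_{i,j}\subset\cA_{i,j+2},\quad\frac1{\ell_k}\in\cA_{1,0},\quad\frac\tau{\ell_k}\in\cA_{0,1}.
\end{equation}

\begin{theorem}\label{thm:GF}
We have $F=t+\tau e$, where $e=\sum_{k\ge1}p^ke_k$ with $e_k\in\cA_{k,3k-2}$.
\end{theorem}

\begin{proof}
For an arbitrary $e\in p\Z_p[[t]]$, define $X_0=1$ and
\begin{equation}\label{eq:X}
X_j=(1+w_j)X_{j-1}+\frac m{\ell_j}\vt X_{j-1},\qquad
w_j=\frac{\tau e}{\ell_j}+\frac{k_j+\om_j}{\ell_j}+\frac m{\ell_j}\sum_{i<j}\frac\tau{\ell_i}.
\end{equation}
Then $(m\vt+t+\tau e+k_j)(\ell_1\cdots\ell_{j-1}X_{j-1})=\ell_1\cdots\ell_jX_j$. Since $z\ell_1\cdots\ell_\mu=t$, the series $t+\tau e$ solves \eqref{eq:Ric} if and only if $1+\tau e/t=X_\mu$. By \eqref{eq:tau}, this means that
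\[
e=\mathcal T(e):=X_\mu-1-\sum_{j=1}^\mu\frac{\tau e}{\ell_j}.
\]
We have $w_j\equiv0$ and $X_j\equiv1\pmod p$. If $e\equiv e'\pmod{p^\beta}$, then induction on $j$ gives $X_j(e)-X_j(e')\equiv\sum_{i\le j}\tau(e-e')/\ell_i\pmod{p^{\beta+1}}$. Hence $\mathcal T$ is a contraction of $p\Z_p[[t]]$ for the $p$-adic metric.

For $s=1,2,3$, let $\cJ_s$ be the module of all sums $\sum_{k\ge1}p^kx_k$ with $x_k\in\cA_{k,3k-s}$. It is compact, being a continuous image of $\prod_k\cA_{k,3k-s}$. By \eqref{eq:A} and $p\mid m$,
\begin{equation}\label{eq:J}
\cJ_1\cJ_s\subset\cJ_{s+1},\qquad\frac m{\ell_j}\vt\cJ_s\subset\cJ_{s+1}\qquad(s=1,2).
\end{equation}
Let $e\in\cJ_2$. Then $\tau e/\ell_j\in\cJ_1$ and $w_j\equiv\tau e/\ell_j\pmod{\cJ_2}$. Using \eqref{eq:J}, we obtain by induction that
\begin{equation}\label{eq:XJ}
X_j\equiv1+\sum_{i\le j}\frac{\tau e}{\ell_i}\pmod{\cJ_2}.
\end{equation}
So $\mathcal T$ maps $\cJ_2$ to itself, and its fixed point lies in $\cJ_2$.
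\end{proof}

Suppose for the moment that $\mu\not\equiv0,1\pmod p$, and let
\[
Y=z^{p-1}-(N+1)^{-1},\qquad\cB=\sum_{i=0}^{\mu-1}\Z_p[z,z^{-1}]\,t^i=\Z_p[t,t^{-1},(1-u)^{-1}].
\]
According to \cite[Theorem~6]{KM}, there is an $s\ge0$ such that $Y^sF$ is congruent modulo $p^\al$ to an element of $\cB$. Let $s(\al)$ be the least such $s$.

\begin{proposition}\label{prop:pole}
We have $s(\al)\le\fl{3(\al-1)/2}$. If $v(m)=1$, then equality holds for all $\al$ when $p=7$, and for infinitely many $\al$ whenever $p\ne5$.
\end{proposition}

\begin{proof}
The derivative of $z^{p-1}=u/(u-1)^\mu$ with respect to $u$ is $-D/(u-1)^{\mu+1}$. The value of $z^{p-1}$ at the zero $u_0=1/(1-\mu)$ of $D$ is congruent to $u_0\equiv(N+1)^{-1}$ modulo $p$. Hence $Y=D^2B+p\kappa$, where $\kappa\in\Z_p$, and $B\in\Z_p[u,(1-u)^{-1}]$ takes a unit value at $u_0$. Modulo $p^\al$,
\[
Y^s(F-t)\equiv\sum_{k+i<\al}\binom si\kappa^ip^{k+i}(D^2B)^{s-i}\tau e_k.
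\]
The exponent of $D$ in the denominator of a summand is at most $3k-1-2(s-i)\le3\al-4-2s$, and the second inequality is strict unless $(k,i)=(\al-1,0)$. This proves the bound.

Now let $v(m)=1$. Let $t_0$ be a zero of $D$ in an unramified extension of $\Z_p$, and put $\ep=t-t_0$. Congruences in $\cB[D^{-1}]$ are detected by expansion in powers of $t$, and they remain valid when we expand in powers of $\ep$ instead. We have $\tau=a_0/\ep+\cdots$ with a unit $a_0$. Write the coefficient of $\ep^{1-3k}$ in $p^k\tau e_k$ as $(ma_0)^kb_k$, and put $b_0=1$. By the first paragraph, the bound is attained whenever $b_{\al-1}\not\equiv0\pmod p$.

Inserting \eqref{eq:XJ} into \eqref{eq:X} and using \eqref{eq:J} once more, we get
\[
e=\mathcal T(e)\equiv\sum_{i<j}\frac1{\ell_j}\Big(\frac{(\tau e)^2}{\ell_i}+m\vt\Big(\frac{\tau e}{\ell_i}\Big)+\frac{m\tau}{\ell_i}\Big)\pmod{\cJ_3}.
\]
At $t_0$, equation \eqref{eq:tau} and its derivative give $\sum_j\ell_j^{-1}=t_0^{-1}$ and $\sum_j\ell_j^{-2}=t_0^{-2}+a_0^{-1}$, so that $\sum_{i<j}(\ell_i\ell_j)^{-1}=-1/(2a_0)$. We compare coefficients of $\ep^{2-3k}$ modulo $p^{k+1}$. Elements of $\cJ_3$ do not contribute, and we find
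\[
\sum_{i=0}^kb_ib_{k-i}+(4-3k)b_{k-1}\equiv0\pmod p,\qquad k\ge1.
\]
For $p=7$, the solution is $b_k\equiv3^k$, since $(k+1)3^k+(4-3k)3^{k-1}=7\cdot3^{k-1}$. In general, $b_2\equiv-5/8$. If $p\ne5$ and there were a last index $d\ge2$ with $b_d\not\equiv0$, then the case $k=2d$ would give $b_d^2\equiv0$, which is absurd.
\end{proof}

The next result says that no section of $F$ is a polynomial modulo every power of $p$.

\begin{proposition}\label{prop:sec}
Let $\mu\ge3$ and $L=(p-1)p^h$. Then there is no residue class modulo $L$ along which $f_\la$ tends to $0$ in $\Z_p$.
\end{proposition}

\begin{proof}
Let $K$ be the field obtained from $\Q_p$ by adjoining the $L$-th roots of unity, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak m$ and residue field $\mathbb F$. Let $E'$ be the completion of $K(t)$ for the Gauss norm, and let $E$ be the closure of $K(z)$ in $E'$. The derivation $\vt=\tau\,d/dt$ extends continuously to both fields, and $E'=E(t)$ is finite over $E$. The $p$-adic completion $\mathcal S$ of $\mathfrak o[t,(1-u)^{-1},D^{-1}]$ embeds isometrically both in $\mathfrak o[[t]]$ and in $E'$. By Theorem~\ref{thm:GF}, we have $F\in\mathcal S$. The residue of $F$ is $t$, which has degree $\mu>1$ over the residue field $\mathbb F(z)$ of $E$. Hence $F\notin E$.

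Let $\om^L=1$, and let $\om_0\equiv\om\pmod{\mathfrak m}$ with $\om_0^{p-1}=1$. Modulo $\mathfrak m$, the polynomial $x-\om zP_0(x)$ has the root $\om_0t$, and its derivative there is the unit $D/(1-u)$. Hensel's lemma, applied in $\mathcal S$ and in $\mathfrak o[[t]]$, shows that $\Phi(\om z)\in\mathcal S$. Since $\Phi(\om z)^{p-1}\equiv u\pmod{\mathfrak m}$, Theorem~\ref{thm:GF} then gives $F(\om z)\in\mathcal S$.

Suppose that $f_\la\to0$ along $\la\equiv\la_0\pmod L$. Then
\[
H=\sum_{\om^L=1}\om^{-\la_0}F(\om z)=L\sum_{\la\equiv\la_0\ (L)}f_\la z^\la
\]
is a $p$-adic limit of polynomials in $z$, so that $H\in E$. Let $\Omega$ be the Galois closure of $E'/E$, and choose $g\in\operatorname{Gal}(\Omega/E)$ with $gF\ne F$. The derivation extends uniquely to $\Omega$, and therefore commutes with $g$. Both $F(\om z)$ and $g(F(\om z))$ solve \eqref{eq:Ricom}, and the relation $H-gH=0$ contradicts Lemma~\ref{lem:Gal}.
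\end{proof}

\section{The main results}\label{sec:main}

We first extract coefficients in Theorem~\ref{thm:GF}. Afterwards we treat the case $\mu\not\equiv0,1\pmod p$, and finally the case $\mu\equiv0,1\pmod p$. Put
\[
T(\la)=\sum_{k=0}^n\binom Mk(\mu-1)^{n-k}.
\]

\begin{theorem}\label{thm:two}
For each $r$ and $\al$ there exist $R\in\Q(x)$, with numerator and denominator of degree at most $4\al$, and $Q\in\Q[x]$, of degree at most $3(\al-2)/2$, such that
\[
(-1)^{M+n}f_\la\equiv R(n)\binom Mn+Q(n)\,T(\la)\pmod{p^\al}
\]
for all $\la=(p-1)n+r\ge4\al$. If $\mu\equiv0,1\pmod p$, then we may take $Q=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:GF},
\[
\frac F\tau=1-\mu+\frac\mu{1-u}+e=\sum_{r=1}^{p-1}t^{r-1}e^{(r)}(u),
\]
say, and \eqref{eq:Lag} gives $f_\la=\coef{u^n}(u-1)^Me^{(r)}(u)$. The contribution of $p^ke_k$ to $e^{(r)}$ is $p^kB(u)(1-u)^{-k}D^{2-3k}$, where $B\in\Z_p[u]$ and $\deg B\le4k-2$. Note that $D=\mu-(\mu-1)(1-u)$.

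If $p\mid\mu$, we expand $D^{2-3k}$ in powers of $\mu/(1-u)$. The $l$-th term contributes $p^{k+l}$ times a $\Z_p$-linear combination of the $(1-u)^i$ with $2-4k-l\le i\le0$. If $p\mid\mu-1$, we expand in powers of $(\mu-1)(1-u)$, and the range is $-k\le i\le3k-2+l$. Otherwise, $D$ has a unit as leading coefficient and is comaximal with $1-u$, and partial fractions over $\Z_p$ give a combination of the $(1-u)^i$ with $-k\le i\le0$ and the $D^{-j}$ with $1\le j\le3k-2$. In all cases, we obtain an exact formula
\begin{equation}\label{eq:exact}
(-1)^{M+n}f_\la=\sum_{i\in\Z}c_i\binom{M+i}n+\sum_{j\ge1}c_j'T_j,\qquad
T_j=\coef{u^n}\frac{(1+u)^M}{(1-(\mu-1)u)^j},
\end{equation}
where $c_i,c_j'\in\Z_p$ do not depend on $n$, and
\begin{equation}\label{eq:decay}
v(c_i)\ge(|i|-1)/4,\qquad v(c_j')\ge(j+2)/3.
\end{equation}
Modulo $p^\al$, only indices $i$ in $[-4\al,0]$, $[-\al,3\al]$ and $[-\al,0]$, respectively, occur in the three cases. For $i\ge-M$, we have $\binom{M+i}n=\rho_i(n)\binom Mn$, with the rational functions
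\begin{equation}\label{eq:rho}
\rho_i=\prod_{j=1}^i\frac{M+j}{M-n+j}\quad(i\ge0),\qquad
\rho_i=\prod_{j=0}^{|i|-1}\frac{M-n-j}{M-j}\quad(i<0).
\end{equation}
In the first two cases all $c'_j$ vanish, and we are done after replacing the $c_i$ by integers congruent to them modulo $p^\al$.

In the third case, let $S(x)=\sum_{k\le n}\binom Mkx^k$. Then
\[
\sum_{j\ge1}T_j\ep^{j-1}=\frac{(\mu-1)^n}{(1-\ep)^{n+1}}S\Big(\frac{1-\ep}{\mu-1}\Big),\qquad
\Big(\frac{S(x)}{(1+x)^M}\Big)'=-\frac{(M-n)\binom Mnx^n}{(1+x)^{M+1}}.
\]
Integration of the second identity turns the first into
\[
\sum_{j\ge1}T_j\ep^{j-1}=\frac{(1-q\ep)^M}{(1-\ep)^{n+1}}\left(T(\la)+q(M-n)\binom Mn\int_0^\ep\frac{(1-y)^n\,dy}{(1-qy)^{M+1}}\right).
\]
Hence $T_j=Q_j(n)T(\la)+R_j(n)\binom Mn$, with polynomials $Q_j,R_j$ over $\Q$ of degree less than $j$. In fact $\deg Q_j\le(j-1)/2$, because $(1-q\ep)^\mu/(1-\ep)=1+O(\ep^2)$. Moreover, $Q_j(n)\in\Z_p$, $R_1=0$, and $v(R_j(n))\ge-\log_p(j-1)>-(j+2)/3$ for $j\ge2$. Thus
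\begin{equation}\label{eq:Tj}
\sum_jc_j'T_j=Q^*(n)T(\la)+R^*(n)\binom Mn,\qquad Q^*(n),R^*(n)\in p\Z_p,
\end{equation}
where $Q^*=\sum_jc_j'Q_j$ and $R^*=\sum_jc_j'R_j$. Since the $T_j$ are integers, modulo $p^\al$ we may discard the terms with $j>3\al-5$ in \eqref{eq:exact}, and replace the remaining coefficients by integers. The theorem follows, with $Q(n)\equiv Q^*(n)\pmod{p^\al}$.
\end{proof}

\begin{theorem}\label{thm:stair}
Let $\mu\not\equiv0,1\pmod p$. There is a sequence $\Pi(\la)$ in $\Z_p$, periodic modulo each power of $p$, such that for every $\al\ge1$ the congruence
\begin{equation}\label{eq:stair}
f_\la\equiv\Pi(\la)W_\al(\la)\pmod{p^\al}
\end{equation}
holds for all $\al$-deep $\la$. For large $x$, the number of $\la\le x$ for which it fails, or for which $W_\al(\la)$ is undefined, lies between two positive constant multiples of $x^\delta(\log x)^{\al-1}$. Furthermore, modulo $pm\Z_p$,
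\begin{equation}\label{eq:Pi}
\Pi(\la)\equiv\begin{cases}-\frac m2(1-\mu)^{\la/(p-1)},&\text{if }(p-1)\mid\la,\\0,&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We have $T(\la)=\mu^M(\mu-1)^{n-M}U(M,n)$. Accordingly, we put
\[
\Pi(\la)=(-1)^{M+n}\mu^M(\mu-1)^{n-M}Q^*(n)\in p\Z_p.
\]
This is periodic modulo each power of $p$. By \eqref{eq:exact} and \eqref{eq:Tj},
\begin{equation}\label{eq:err}
\pm\big(f_\la-\Pi(\la)U(M,n)\big)\equiv\sum_{i=-\al}^0c_i\binom{M+i}n+R^*(n)\binom Mn\pmod{p^\al}.
\end{equation}
If $\la$ is $\al$-deep, then the right-hand side vanishes by \eqref{eq:hole}. Lemma~\ref{lem:W} now gives \eqref{eq:stair} and the upper bound for the number of exceptions.

For the lower bound, take $r=1$. Fix $h_1$ with $p^{h_1}>\al$, and consider the class of $n$ with $M\equiv-1\pmod{p^{h_1}}$. On this class, $\chi_1=\dots=\chi_{h_1}=0$ and $p\nmid\la$. Also, $\rho_{-i}(n)=\binom{M-n}i/\binom Mi\in\Z_p$ for $0\le i\le\al$, by Lucas' theorem. Modulo $p$ we have $c_0\equiv1-\mu$, $c_{-1}\equiv\mu$, and $c_i\equiv0$ otherwise. As $1-\mu+\mu\rho_{-1}=1/\la$, the right-hand side of \eqref{eq:err} is a unit times $\binom Mn$.

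By Lemma~\ref{lem:carry}, our class has $(\frac{p+1}2)^{h_2-h_1}$ lifts modulo $p^{h_2}$ with $\chi_1=\dots=\chi_{h_2}=0$. For a sufficiently large fixed $h_2$, one of them is $h_2$-clear, and hence $h$-clear for all $h\ge h_2$. By the same lemma, this lift contains $\gg K^{\al-1}(\frac{p+1}2)^K$ integers $n<p^K$ for which $\chi_K=0$ and exactly $\al-1$ of $\chi_{h_2+1},\dots,\chi_{K-1}$ equal $1$. For these, $\chi_h=0$ for all $h\ge K$, and so $v\big(\binom Mn\big)=\al-1$. If $\al\ge2$, then $\la$ is $(\al-1)$-deep by \eqref{eq:clear}. Since $p\mid\Pi(\la)$, we get $\Pi(\la)U(M,n)\equiv\Pi(\la)W_\al(\la)\pmod{p^\al}$ whenever $W_\al(\la)$ is defined; for $\al=1$ this is trivial. By \eqref{eq:err}, all these $\la$ are exceptional.

It remains to prove \eqref{eq:Pi}. Let $\Psi\in\Z[[z]]$ solve $\Psi=zP(\Psi)$, so that $\la\coef{z^\la}\Psi=\coef{x^{\la-1}}P(x)^\la$ by Lagrange inversion. Write $P=P_0+pP_1$ and use the binomial theorem. Modulo any fixed $p^\beta$, this expresses $\la\coef{z^\la}\Psi$ as an integral combination of numbers $\binom{M-i}{n-j}$ with bounded $i$ and $j$. By Lemma~\ref{lem:clt}, and because $v(\la)$ is tight, $\coef{z^\la}\Psi$ is divisible by any given power of $p$ for almost all $\la$.

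By \eqref{eq:Ric}, we have $F=\Psi+mF_1$ with $F_1\in\Z[[z]]$, and
\[
F\equiv zP(F)+mz\,\tfrac12P''(F)\,\vt F\pmod{m^2}.
\]
Modulo $p$, it follows that $(1-zP_0'(t))F_1\equiv\frac12zP_0''(t)\tau$. Since $P_0-tP_0'=-(u-1)^{N-1}D$, this means that
\[
\frac{F_1}\tau\equiv\frac{tP_0''}{2(P_0-tP_0')}=-\frac12\,\frac{(P_0-tP_0')'}{P_0-tP_0'}\equiv\frac{t^{p-2}}2\Big(\frac{\mu-1}D-\frac{N-1}{1-u}\Big)\pmod p.
\]
By \eqref{eq:Lag}, we have $\coef{z^\la}F_1\equiv0$ unless $r=p-1$. If $r=p-1$, then $(p-1)\mid M$, and for $1$-deep $\la$ we get
\[
\coef{z^\la}F_1\equiv\tfrac12(-1)^n(\mu-1)T(\la)\equiv-\tfrac12(1-\mu)^{n+1}W_1(\la)\pmod p.
\]
Comparison with \eqref{eq:stair} for $\al=v(m)+1$ proves \eqref{eq:Pi} for almost all $\la$ with $W_1(\la)\ne0$. By Lemma~\ref{lem:W}(i) and (iv), such $\la$ have positive upper density in every arithmetic progression. Both sides of \eqref{eq:Pi} are periodic, so it holds for all $\la$.
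\end{proof}

\begin{corollary}\label{cor:range}
For every $\al\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] for each $r$, a congruence \eqref{eq:one} holds for all large $\la$;
\item[(ii)] $p^\al\mid f_\la$ for almost all $\la$;
\item[(iii)] $\mu\equiv0,1\pmod p$ or $p^\al\mid m$.
\end{enumerate}
If they fail, then $f_\la$ is congruent modulo $p^\al$ to a periodic sequence for almost all $\la$ if, and only if, $\mu=2$ \textup(in which case $p=3$\textup).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:clt}, (i) implies (ii). By Theorem~\ref{thm:two}, (iii) implies (i), since $p^\al\mid m$ forces $Q(n)\equiv0\pmod{p^\al}$ by \eqref{eq:Pi}. Suppose that (iii) fails. Then, for almost all multiples $\la$ of $(p-1)^2$,
\[
f_\la\equiv-\tfrac m2W_1(\la)\pmod{p^{v(m)+1}},\qquad v(m)+1\le\al.
\]
In every arithmetic progression, $W_1$ takes each of the non-zero values $(1-q)^j$, $1\le j<\mu$, on a set of positive upper density. So (ii) fails. If $\mu>2$, then the values for $j=1$ and $j=2$ differ, which rules out a periodic sequence. If $\mu=2$, then $f_\la\equiv\Pi(\la)/2\pmod{p^\al}$ for almost all $\la$.
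\end{proof}

\begin{example}
Let $\Gamma=C_2*C_7$ and $p=7$, so that $m=14$, $\mu=6$ and $N=1$. No congruence \eqref{eq:one} for all $r$ exists modulo $49$. Instead, for $1\le j\le5$ and almost all $l$ such that $j<6l/7^K<6j/5$ for some integer $K$, we have
\[
f_{6l}\equiv-7\cdot2^{\,l+j}\pmod{49}.
\]
Proposition~\ref{prop:pole} gives $s(\al)=\fl{3(\al-1)/2}$ for all $\al$. The value $s(3)=3$ agrees with the denominator $(1-2z^6)^3$ computed in \cite[Example~13]{KM}.
\end{example}

We come to the case $\mu\equiv0,1\pmod p$. Corollary~\ref{cor:range} shows that $v(f_\la)$ is usually large. To find its size, we must control the cancellation in the infinite sum \eqref{eq:exact}.

\begin{theorem}\label{thm:clt}
Let $\mu\equiv0,1\pmod p$ and $\mu\ge3$. Then $v(f_\la)-v\big(\binom Mn\big)$ is tight. Consequently, with $\sigma$ as in \eqref{eq:sigma}, we have for every real $\xi$
\[
\lim_{x\to\infty}\frac1x\,\#\Big\{\la\le x:v(f_\la)\le\tfrac12\log_px+\xi\sigma\sqrt{\log_px}\Big\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^\xi\exp(-y^2/2)\,dy.
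\]
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:clt}. Fix $r$, and recall that all $c_j'$ in \eqref{eq:exact} vanish. Put $S_d=\sum_{|i|\le d}c_i\rho_i\in\Q_p(n)$. Fix $h$ with $p^h\ge20$, and substitute $n=n_0+p^hy$, where $0\le n_0<p^h$. Let $w$ be the Gauss valuation of $\Q_p(y)$. Below, implied constants may depend on $h$, but not on $d$, $i$ or $n$.

Each factor in \eqref{eq:rho} has the form $A+By$ with $h\le v(B)=O(1)$, and $w(A+By)=\min(v(A),v(B))$. If $A$ runs through $i$ consecutive integers, then these valuations add up to
\begin{equation}\label{eq:w}
\sum_{l=1}^{v(B)}\Big(\frac i{p^l}+O(1)\Big)=\frac{i\,(1-p^{-v(B)})}{p-1}+O(1).
\end{equation}
Hence $w(\rho_i)\ge-|i|p^{-h}-O(1)$, and \eqref{eq:decay} gives
\begin{equation}\label{eq:Cauchy}
w(S_{d'}-S_d)\ge d/5-O(1),\qquad d'\ge d.
\end{equation}
Let $\Delta_d\in\Z_p[y]$ be the product of the primitive parts of the $2d$ linear polynomials $M-n+j$ and $M-j+1$, $1\le j\le d$. Then $S_d\Delta_d$ is a polynomial. The primitive part of $A+By$ is constant modulo $p$ unless $p^h\mid A$. So the reduction of $\Delta_d$ modulo $p$ has degree at most $2dp^{-h}+2$.

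{\it Step 1: $w(S_d)$ does not tend to infinity.} Suppose that it does. Then $w(S_d)\ge d/5-O(1)$ by \eqref{eq:Cauchy}. Take an integer $y\ge0$ and $d=n$. A product of $n$ consecutive positive integers of size $O(n)$ has valuation $n/(p-1)+O(\log n)$. Comparing with \eqref{eq:w}, we see that $v(\Delta_n(y))\le2np^{-h}+O(\log n)$. Therefore $v(S_n(n))\ge n/10-O(\log n)$. The terms of \eqref{eq:exact} with $|i|>n$ have valuation at least $n/4$. Thus $f_\la\to0$ along a residue class modulo $(p-1)p^h$, contrary to Proposition~\ref{prop:sec}.

{\it Step 2: $S_d(n)$ is rarely very small.} By Step~1 and \eqref{eq:Cauchy}, there is a $d_0$ such that $w(S_d-S_{d_0})>w_0:=w(S_{d_0})$ for all $d\ge d_0$. The polynomials $Z_d=p^{-w_0}S_d\Delta_d\in\Z_p[y]$ then satisfy $Z_d\equiv Z_{d_0}\Delta_d/\Delta_{d_0}\pmod p$. So the reduction of $Z_d$ is non-zero, of some degree $k\le2dp^{-h}+O(1)$. Consequently, $Z_d$ has exactly $k$ integral roots $y_1,\dots,y_k$ in $\overline{\Q}_p$, and $v(Z_d(y))=\sum_jv(y-y_j)$ for $y\in\Z_p$. Replacing $y_j$ by a nearest point of $\Z_p$ does not decrease $v(y-y_j)$. Hence each summand has mean at most $1/(p-1)$ over $\Z_p$. By Markov's inequality, the set of $y$ with $v(Z_d(y))\ge d/10$ has density at most $20p^{-h}+O(1/d)$. Doing this for every $n_0$, we conclude that
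\begin{equation}\label{eq:small}
v(S_d(n))\le d/10+O(1)
\end{equation}
outside a set of $n$ of density at most $20p^{-h}+O(1/d)$.

{\it Step 3: the tail.} Let $\mathcal E_d$ be the set of $n$ such that
\[
v\big(\tbinom{M+i}n\big)<v\big(\tbinom Mn\big)-|i|/8\quad\text{for some }|i|>d.
\]
As $v\big(\binom Mn\big)\le\log_pM$, such an $i$ satisfies $|i|=O(\log n)$. For large $n$, the number $\rho_i(n)$ is then an integer divided by $\binom{M-n+i}i$ or by $\binom M{|i|}$. Since $v\big(\binom Ak\big)\le\max_{0\le j<k}v(A-j)$, one of the $|i|$ denominators in \eqref{eq:rho} must have valuation greater than $|i|/8$. For given $i$, this happens for $O\big(|i|(xp^{-|i|/8}+1)\big)$ integers $n\le x$. Summing over $d<|i|=O(\log x)$, we see that the upper density of $\mathcal E_d$ tends to $0$ as $d\to\infty$. For large $n\notin\mathcal E_d$, \eqref{eq:exact} and \eqref{eq:decay} yield
\[
v\Big((-1)^{M+n}f_\la\big/\tbinom Mn-S_d(n)\Big)\ge\frac d8-\frac14.
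\]

If $d$ is large enough, this exceeds the bound in \eqref{eq:small}. Then $v(f_\la)-v\big(\binom Mn\big)$ coincides with the tight function $v(S_d(n))$ outside a set of upper density at most $21p^{-h}$. As $h$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{example}
The groups in Examples~8 and~9 of \cite{KM} have $(p,\mu)=(3,12)$ and $(p,\mu)=(2,19)$. Theorem~\ref{thm:clt} applies to them with $\sigma^2=29/66$ and $\sigma^2=59/76$, respectively.
\end{example}

\begin{remark}\label{rem:mu2}
The condition $\mu\ge3$ in Theorem~\ref{thm:clt} excludes only the case $p=\mu=2$, and there the theorem is false. Indeed, \eqref{eq:Ric} then reads $F=z(F^2+m\vt F+mF+P(0))$. Let $F_+$ and $F_-$ be the even and odd parts of $F$, and put $V=z^2(F_+^2+m\vt F_++mF_++P(0))$. Separating parities, we find that $(1-2zF_-)^2=1-4V$ and $(1-2zF_-)F_+=m\vt(zF_-)$. Hence $F_+=m\vt V/(1-4V)$. As $m$ is even, this recursion shows that $F_+\in\Z[[2z^2]]$; that is, $2^l\mid f_{2l}$ for all $l$.
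\end{remark}

\begin{remark}
For $\mu\not\equiv0,1\pmod p$, Theorem~\ref{thm:stair} reduces the distribution of $f_\la$ modulo $p^\al$ to the functions $\Pi$ and $W_\al$. It does not decide whether $v(f_\la)$ is tight when $\mu\ge3$. For that one would need further non-vanishing results for $\Pi$ and $W_\al$, which we have not proved.
\end{remark}

\end{document}
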